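\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Muv}{\mathsf{M}(u,v)}
\newcommand{\Auv}{\mathsf{A}_1(u,v)}
\newcommand{\sL}{\mathsf{L}}
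\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{The ADE classification of the non-unitary $N=2$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-unitary $N=2$ minimal models $\Muv$ and the fractional-level $\mathfrak{sl}(2)$ Wess-Zumino-Witten models $\Auv$ are now well understood as chiral theories. We classify the bulk theories whose chiral algebras are finite extensions of these. Each is either a free field theory or a member of a finite list of logarithmic theories, labelled by the ADE diagrams with Coxeter number $u$. The list does not depend on $v$. We construct every theory on it and show that the label determines the operator algebra, as well as the partition function.
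\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A chiral algebra does not determine a conformal field theory. One must also say how the left- and right-moving representations are paired and how the resulting fields multiply. For the unitary $\mathfrak{sl}(2)$ models and the Virasoro minimal models, the possible pairings form the ADE lists of Cappelli, Itzykson and Zuber \cite{CIZ}. The operator algebras behind them are described by module categories and full centres \cite{Os,FRS,KR}. Gannon \cite{Ga} found the corresponding list of partition functions for the unitary $N=2$ minimal models, see also Gray \cite{Gr}.

The non-unitary $N=2$ minimal models $\Muv$ have central charge $3-\frac{6v}{u}$, with $u,v\ge2$ coprime. They are Kazama-Suzuki cosets of the simple affine algebras $\Auv$ of level $k=-2+\frac uv$. Modular invariants were built early on from the admissible highest-weight characters of the latter \cite{KS,Lu}. It later emerged that these models are logarithmic and need a continuum of relaxed highest-weight modules \cite{CR1,CR2}; examples of modular invariants in this setting appear in the same papers. Creutzig, Liu, Ridout and Wood \cite{CLRW} carried this representation theory over to $\Muv$ and conjectured its projectives and fusion rules. The chiral questions have since been answered \cite{ACK,Cr1,Cr2,CMY,NORW}. Most recently, Creutzig and Lentner \cite{CL} identified the braided category of weight modules with a category of Yetter-Drinfeld modules.

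To our knowledge, the bulk classification has remained open. There are constructions of logarithmic bulk theories from boundary data \cite{RGW,FSS} and classifications of module categories for some finite non-semisimple categories \cite{Mo,NSS}. However, the categories needed here have uncountably many simple objects, so the general theorems relating bulk theories to module categories are not available. Our aim is to solve the classification problem for $\Muv$ and $\Auv$ together.

\subsection{Bulk theories and Coulomb gases}\label{sec:def}

Let $\cC$ be the ribbon category of weight modules for either model (\S\ref{sec:wt}). All algebras are taken in ind-completions, so they may have infinite length. An \emph{extension} is a simple commutative algebra, in $\cC$ or in $\cC\boxtimes\cC^{\rev}$, in which each irreducible has finite multiplicity as a composition factor. Simplicity then gives a unique vacuum: $\Hom(\one,F)=\CC$.

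A \emph{bulk theory} is an extension $F$ in $\cC\boxtimes\cC^{\rev}$ that has trivial twist and is not properly contained in another extension. The twist condition says that spins are integers. Maximality is implied by the usual categorical form of modular invariance, which asks that $F$ be \emph{Lagrangian}: every local $F$-module is a direct sum of copies of $F$. We call $F$ \emph{logarithmic} if $L_0$ is not diagonalisable on it.

The \emph{chiral algebras} of $F$ are its largest subobjects in $\cC\boxtimes\one$ and $\one\boxtimes\cC^{\rev}$. We say that $F$ has \emph{finite type} if both have finite length. For a bulk theory of $\Muv$, this only asks that their conformal dimensions be bounded below, as for any vertex operator algebra. Indeed, the ground state dimensions in \cite[\S4.3]{CLRW} tend to $-\infty$ with the charge, and integrality makes the charges discrete.

Our method is to invert the Coulomb gas construction. The chiral algebra embeds into a free field algebra $\Pi$, by which we mean a Virasoro minimal model tensored with free bosons, and there is a module $X$ of screening currents \cite{Ad}. We prove that a bulk theory is determined by an algebra $Z$ of free field vertex operators, together with one operator $\lambda\colon X\boxtimes X^*\to Z$. If $\lambda=0$, we have a free field theory. If $\lambda\ne0$, its presence is so restrictive that only the ADE choice associated with $u$ survives.

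\subsection{Outline and Results}

Let $\gamma$ denote conjugation. The \emph{mirror} of $F$ is $(\id\boxtimes\gamma)(F)$. A \emph{flip} of a Dynkin diagram is an automorphism of order two that fixes a vertex. The diagrams with a flip are $A_3,A_5,A_7,\dots$, the $D_n$ and $E_6$, and it is unique up to conjugacy.

\begin{theorem}\label{thm:main}
Let $u,v\ge2$ be coprime.
\begin{enumerate}
\item A bulk theory of finite type for $\Auv$ or $\Muv$ is logarithmic if and only if its chiral algebras do not contain $\Pi$ or $\gamma(\Pi)$. Otherwise, each chiral algebra contains one of these.
\item Up to isomorphism and mirrors, the logarithmic bulk theories of finite type for $\Auv$ are in bijection with the ADE diagrams $Q$ of Coxeter number $u$.
\item Those for $\Muv$ are in bijection with the pairs $(Q,\omega)$, where $Q$ is as above and $\omega$ is the symbol $\varnothing$, the identity of $Q$, or the flip of $Q$ when there is one.
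\end{enumerate}
The theories in \textup{(ii)} and \textup{(iii)} are Lagrangian, and none is isomorphic to its mirror.
\end{theorem}

The numbers of mirror pairs are therefore as follows, for every $v\ge2$ coprime to $u$.
\[
\begin{array}{c|ccccc}
u & \text{odd, or }2 & 4 & 12 & 18,\ 30 & \text{other even}\\ \hline
\Auv & 1&1&3&3&2\\
\Muv & 2&3&9&8&6
\end{array}
\]
The absence of $v$ cannot be seen from the characters. These contain a $(u,v)$ Virasoro character as a factor, so they also admit D- and E-type modular invariants with Coxeter number $v$. No logarithmic theory of finite type realises these invariants.

Section~\ref{sec:cat} recalls the categories and the theorem of \cite{CL}, which is our main input. Section~\ref{sec:alg} proves a trichotomy for extensions. Section~\ref{sec:gas} deduces the Coulomb gas description and determines the chiral extensions. For $v\ge4$, these two results hold without the finite type hypothesis, although we do not enumerate the theories of infinite type. Section~\ref{sec:centre} shows that the theories with $\lambda\neq0$ are full centres. Section~\ref{sec:ade} lists them and gives their partition functions. Our use of filtrations and lifted relations adapts methods for pointed Hopf algebras and their comodule algebras \cite{AS,Sk,Mo}.

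\section{Weight modules and free fields}\label{sec:cat}

\subsection{The weight categories}\label{sec:wt}

Put $t=\frac uv=k+2$ and $\zeta=e^{\ii\pi t}$. We name modules as in \cite{CLRW}, write $\sigma$ for spectral flow and use $\otimes$ for fusion. If $\Gamma$ is an abelian group with quadratic form $\qq$, then $\Vect_\Gamma$ is the pointed braided category whose simple objects $[\alpha]$ have self-braiding $\qq(\alpha)$. Its monodromy is $\bb(\alpha,\beta)=\qq(\alpha+\beta)/\qq(\alpha)\qq(\beta)$. Two objects \emph{centralise} each other if their monodromy is trivial.

Let $\cC_{\aff}$ be the category of finitely generated weight $\Auv$-modules with real weights. It is a locally finite ribbon category with enough projectives and injectives \cite{ACK,Cr1,CMY,NORW}. Its part with irrational weights is semisimple, and $L_0$ has Jordan blocks on the injective hull of $\one$ \cite{Ad,ACK}.

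For $\Muv$, we follow the convention of the unitary classification \cite{Ga,Gr}. Thus, we work with the bosonic subalgebra and with the bosonic parts of the Neveu-Schwarz and Ramond modules. The coset construction describes this category $\cC_{N=2}$, and its ribbon structure, as follows \cite{CLRW,CMY,NORW}. Equip $\ZZ_4\times\RR$ with the form $\qq(i,p)=e^{\ii\pi(i^2/4-p^2/2t)}$. Then $\cC_{N=2}$ is the category of local modules for the simple current extension generated by
\begin{equation}\label{eq:current}
\sigma(\sL_{1,0})\boxtimes[2,t]\in\cC_{\aff}\boxtimes\Vect_{\ZZ_4\times\RR}.
\end{equation}
If $M$ has weights $\mu+2\ZZ$, then $M\boxtimes[i,p]$ centralises \eqref{eq:current} exactly when $p\in\mu+i+2\ZZ$. It then represents the coset module ${}^{[i]}\sC^M_p$.

From now on, $\cC$ is either of these categories. In both, $\gamma$ is a ribbon autoequivalence that takes each simple object to its dual.

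\subsection{Yetter-Drinfeld modules}\label{sec:yd}

Let $\mathscr V$ be the modular category of the $(u,v)$ Virasoro minimal model, with simple objects $\phi_{r,s}=\phi_{u-r,v-s}$. The free field category is $\cD=\mathscr V\boxtimes\Vect_\Gamma$, with the following data.
\[
\begin{array}{c|ccc}
 & \Gamma & \qq & x_0\\ \hline
\Auv & \ZZ\times\RR/2\ZZ & \qq(\ell,\mu)=e^{\ii\pi(\ell\mu-k\ell^2/2)} & (1,0)\\
\Muv & \ZZ_4\times\RR & \qq(i,p)=e^{\ii\pi(i^2/4-p^2/2t)} & (2,-t)
\end{array}
\]
It is semisimple and its braiding $c$ is non-degenerate. We refer to the $\Gamma$-label as the \emph{degree}. The screening module is $X=\phi_{1,2}\boxtimes[x]$ with $x=x_0$, if $v\ge3$, and $X=[x]$ with $x=2x_0$, if $v=2$. Its Nichols algebra is the quotient $B$ of the tensor algebra $\mathrm T(X)$ by a primitive subobject $R$ \cite{CL}.
\begin{itemize}
\item If $v=2$ or $3$, then $X$ is invertible, $c_{X,X}$ is a primitive $v$-th root of unity and $R=X^{\otimes v}$.
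\item If $v\ge4$, then $X\otimes X=R\oplus[2x]$ with $R=\phi_{1,3}\boxtimes[2x]$. Writing $e$ for the projection onto $[2x]$, we have
\begin{equation}\label{eq:hecke}
c_{X,X}=-1+(1+\zeta^{-2})e.
\end{equation}
The Temperley-Lieb projections $e_1,\dots,e_{n-1}$ generate $\End(X^{\otimes n})$. For $n\ge v-1$, their common kernel is zero and their images span $X^{\otimes n}$.
\end{itemize}
Thus $B=\bigoplus_{n=0}^dB_n$ is $\one\oplus X$ for $v=2$ and $\one\oplus X\oplus[2x]$ otherwise. Its top component $B_d$ is invertible and generates $B$ as a comodule.

\begin{theorem}[Creutzig-Lentner \cite{CL}]\label{thm:CL}
The category $\cC_{\aff}$ is braided tensor equivalent to the category of Yetter-Drinfeld modules over $B$ in $\cD$. The restriction of a free field module $Y\in\cD$ corresponds to the coinduced module $B\otimes Y$. In particular, Adamovi\'c's free field algebra $\Pi$ corresponds to $B$, with its adjoint action and regular coaction.
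\end{theorem}

Under this equivalence, $\sigma(\sL_{1,0})$ is $[1,k]$ with trivial action and coaction. Extending by \eqref{eq:current} therefore changes only the group $\Gamma$. Using \eqref{eq:current} to set $\ell=0$ gives the second row of the table. So $\cC_{N=2}$ is also the category of Yetter-Drinfeld modules over $B$ in $\cD$, and we again write $\Pi$ for $B$.

We may thus regard an object $M$ of $\cC$ as an object of $\cD$ with an action $a$ and a coaction $\delta$. Their components are $a_n\colon B_n\otimes M\to M$ and $\delta_n\colon M\to B_n\otimes M$. The coinvariants are $M^{\co}=\ker\delta_1$, and they are non-zero if $M$ is. The braiding of $\cC$ is
\begin{equation}\label{eq:braid}
\hat c_{M,N}=(a\otimes\id)(\id\otimes c_{M,N})(\delta\otimes\id),
\end{equation}
and the Yetter-Drinfeld condition gives
\begin{equation}\label{eq:yd}
\delta_1a_1=\id-c_{M,X}c_{X,M}\quad\text{and}\quad\delta_2a_1=0\qquad\text{on }X\otimes M^{\co}.
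\end{equation}
A simple object of $\cD$ occurs in only finitely many simple objects of $\cC$, because the forgetful functor has a right adjoint preserving finite length. Finite multiplicities in $\cC$ and in $\cD$ are therefore equivalent conditions.

The functor that forgets only the action also has a right adjoint $\Psi$. On an algebra $A$, it gives the convolution algebra $\Psi(A)=B^*\otimes A$. We put $\Pi'=\Psi(\one)$.

\begin{lemma}\label{lem:triv}
If $M$ has trivial coaction, then it centralises $X$ in $\cD$ and $\Pi'$ in $\cC$.
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:yd}. If $v=2$, then $\Pi'=\one\oplus X^*$ has trivial coaction for degree reasons, so $\hat c=c$ in both orders. If $v\ge3$, then $M$ centralises $[2x]\subset X\otimes X$, whereas $X\otimes M$ has monodromy $\zeta^{-2}\neq1$ with $[2x]$. Hence $a_1=0$, and again $\hat c=c$ in both orders.
\end{proof}

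\subsection{$\sL$-type modules and right-movers}\label{sec:L}

The modules with trivial action and coaction are the objects of $\cD$ that centralise $X$. For $\Auv$, the simple ones are the $\phi_{r,1}\boxtimes[\ell,\ell k+r-1]$, which are the $\sigma^\ell(\sL_{r,0})$. For $\Muv$, they are the ${}^{[i]}\sC^{\sL}_{p;r,0}$. We say that these modules have \emph{$\sL$-type}. Those whose degrees have finite order form a fusion category $\cO$, contained in both $\cC$ and $\cD$:
\begin{equation}\label{eq:O}
\cO_{\aff}=\langle\sL_{r,0}:1\le r\le u-1\rangle,\qquad
\cO_{N=2}=\langle\sL_{r,0}\boxtimes[i]:r+i\text{ odd}\rangle\subset\cO_{\aff}\boxtimes\Vect_{\ZZ_4}.
\end{equation}

Inverting \eqref{eq:braid} shows that $\cC^{\rev}$ is the Yetter-Drinfeld category of the Nichols algebra of $X^*$ in $\cD^{\rev}$. The underlying objects and tensor products are unchanged. The new coaction is the transpose of the old action, and vice versa, up to normalisation. Everything above holds for this description, with $\zeta$ inverted. Hence $\cC\boxtimes\cC^{\rev}$ is the Yetter-Drinfeld category of $B^L\otimes B^R$ in $\cD\boxtimes\cD^{\rev}$, where the factors are the Nichols algebras of $X_L=X\boxtimes\one$ and $X_R=\one\boxtimes X^*$.

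\section{Simple commutative algebras}\label{sec:alg}

In this section, $\DD$ is $\cD$ or $\cD\boxtimes\cD^{\rev}$, and $B$ is the Nichols algebra of one chirality, generated by $X$. We let $B'$, generated by $X'$, be either the other Nichols algebra or $\one$. Put $\bB=B\otimes B'$ and $\bX=X\oplus X'$. Let $\cE$ be the Yetter-Drinfeld category of $B'$ in $\DD$.

We study extensions among the Yetter-Drinfeld modules over $\bB$ in $\DD$. This covers $\cC$, $\cC\boxtimes\cC^{\rev}$ and $\cD\boxtimes\cC^{\rev}$. These modules are also the Yetter-Drinfeld modules over $B$ in $\cE$, and \eqref{eq:braid} holds in this form with $c$ replaced by the braiding $c^{\cE}$.

We write $m$ for multiplication and $YY'$ for the image of $Y\otimes Y'$ under $m$. The \emph{coefficients} of a subobject $N\subset Y\otimes A$ form the smallest $K\subset A$ with $N\subset Y\otimes K$. This is the image of $Y^*\otimes N\to A$.

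\subsection{Generalities}

We shall use the following result: an algebra in a fusion category with no non-zero nilpotent ideals is a product of simple algebras \cite{CST}. Over $\CC$, such an algebra is separable.

\begin{lemma}\label{lem:ss}
Let $Z=\bigoplus_hZ_h$ be a simple commutative algebra in $\DD$ with finite multiplicities.
\begin{enumerate}
\item Products of non-zero subobjects of $Z$ are non-zero, and the degrees occurring in $Z$ form a group $H$.
\item Every $Z$-module is semisimple.
\item $H_1=\{h:[h]\subset Z\}$ is a subgroup of finite index in $H$.
\item If $v\ge4$, then $Z$ contains no copy of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $YZ=Z$ for every non-zero $Y\subset Z$. This gives (i) and shows that $Z$ is strongly graded by $H$, with $Z_0$ simple. The category of $Z$-modules is then a product of copies of that of $Z_0$-modules, giving (ii). The map $h\mapsto Z_h\otimes[-h]$ is a homomorphism to the finite group of invertible $Z_0$-modules in degree $0$, and its kernel is $H_1$. This gives (iii).

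The self-braiding of $R$ is $1$, $-\zeta^{-4}$ and $\zeta^{-6}$ on the summands with Virasoro labels $(1,5)$, $(1,3)$ and $(1,1)$, when these are present. The last is never $1$ for $v\ge4$. The second is $1$ only for $v=4$, where that summand is absent. If $R\subset Z$, commutativity therefore makes $m|_{R\otimes R}$ factor through the $(1,5)$ summand. So $X^{\otimes2n}\to R^{\otimes n}\to Z$ kills the image of every $e_j$. It vanishes for $2n\ge v-1$, contradicting (i).
\end{proof}

The next lemma is where the truncation of the Virasoro fusion rules is essential.

\begin{lemma}\label{lem:simple}
Let $Z$ be any simple commutative algebra in $\cE$ or $\DD$, and let $Y$ be $X$ or $X^*$. Then $Y\otimes Z$ is a simple right $Z$-module.
\end{lemma}
\begin{proof}
This is clear if $Y$ is invertible, so let $v\ge4$. Let $N\subset Y\otimes Z$ be a non-zero submodule, and take its powers in the braided tensor product algebra $\mathrm T(Y)\otimes Z$. The coefficients of $N$ form a non-zero ideal, hence all of $Z$. The coefficients of $N^n$ are the $n$-fold products of these, so $N^n\ne0$ for all $n$.

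If $e$ killed $N^2$, then all the $e_j$ would kill $N^{v-1}$, which is impossible. So $e(N^2)$ is a non-zero submodule of the simple module $e(Y\otimes Y)\otimes Z$, and the two are equal.

Commutativity of $Z$ gives $ZN=NZ=N$, hence $N^2\subset Y\otimes N$. Moreover,
\[
(c_{Y,Y}\otimes\id)(NY)=c_{Y\otimes Z,Y}(N\otimes Y)=Y\otimes N.
\]
As $N^2\subset NYZ$, we also get $c_{Y,Y}(N^2)\subset Y\otimes N$. By \eqref{eq:hecke}, it follows that $e(Y\otimes Y)\otimes Z\subset Y\otimes N$. The inclusion of $e(Y\otimes Y)$ is a non-degenerate copairing, so taking coefficients gives $N=Y\otimes Z$.
\end{proof}

\subsection{Cofree algebras}\label{sec:cofree}

Let $A$ be a $B$-comodule algebra and let $A^{(n)}$ be the common kernel of the $\delta_j$ with $j>n$. By coassociativity, $\delta_n$ maps $A^{(n)}$ to $B_n\otimes A^{\co}$, with kernel $A^{(n-1)}$. This identifies $\gr A$ with a graded subalgebra and subcomodule of $B\otimes A^{\co}$.

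A \emph{frame} for $A$ is a morphism $\xi\colon X\to A$ in $\DD$ satisfying
\[
\delta\xi=1\otimes\xi+\id_X\otimes1.
\]
Since $X$ generates $B$ and $\DD$ is semisimple, a frame exists if and only if $\gr A=B\otimes A^{\co}$. We then call $A$ \emph{cofree}. In this case, $A$ is generated by $A^{\co}$ and the image of $\xi$. Since $B_d$ generates $B$ as a comodule, $A$ is cofree if and only if
\begin{equation}\label{eq:top}
\delta_d\tau=\id\otimes1\quad\text{for some }\tau\colon B_d\to A\text{ in }\DD.
\end{equation}
This discussion, and the next lemma, apply equally with $(B,X,\cE)$ replaced by $(\bB,\bX,\DD)$.

\begin{lemma}\label{lem:cofree}
If an extension $F$ is cofree over $B$, then $F^{\co}$ is a simple commutative algebra in $\cE$.
\end{lemma}
\begin{proof}
By \eqref{eq:braid}, we have $m=mc^{\cE}$ on $F^{\co}\otimes F$, so $F^{\co}$ is commutative. Let $\Xi\subset F^{(1)}$ be the preimage of $X\otimes\one$ under $\delta_1$, and let $\pi\colon\Xi\to X$ be the resulting surjection. On $\Xi\otimes F$, the identity $m=m\hat c$ reads
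\begin{equation}\label{eq:inner}
a_1(\pi\otimes\id)=m-mc^{\cE}.
\end{equation}
So the action is by commutators and preserves every ideal of $F$ in $\cE$.

Let $J$ be a non-zero ideal of $F^{\co}$. Then $FJ=JF$ is an ideal and a subcomodule, hence a Yetter-Drinfeld ideal. Thus $FJ=F$. Applying the right $F^{\co}$-linear surjection $\delta_d\colon F\to B_d\otimes F^{\co}$ gives $J=F^{\co}$.
\end{proof}

\subsection{A trichotomy}

\begin{proposition}\label{prop:tri}
For every extension $F$, at least one of the following holds:
\begin{enumerate}
\item $F$ is cofree over $B$;
\item $F$ contains $\Pi'$;
\item $B$ coacts trivially, and $F$ is simple as an algebra in $\cE$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} Choose $I$ maximal among the proper ideals of $F$ in $\DD$ that are $\bB$-subcomodules. We claim that $I$ is nilpotent. Let $n$ exceed the top tensor degree of $\bB$. When $\bB$ acts on a product of $n$ factors, each term leaves some factor untouched, so $\bB\cdot I^n\subset I$. Now $\bB\cdot I^n$ is a Yetter-Drinfeld submodule, because $I^n$ is a subcomodule. It generates a proper ideal of the simple algebra $F$, so $I^n=0$.

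\emph{Step 2.} Put $G=F/I$ and let $Z$ be its algebra of $\bB$-coinvariants. We claim that $Z$ is simple and commutative. Reducing $m=m\hat c$ modulo $I$ gives $m=mc$ on $Z\otimes G$. For non-zero $Y\subset Z$, the subcomodule $GY=YG$ is therefore an ideal, so it equals $G$. In particular, $Y$ is not nilpotent.

Take $j$ maximal such that the component $\delta_j$ of the $\bB$-coaction on $G$ is non-zero. Let $K\subset Z$ be the coefficients of $\delta_j(G)$. As $\delta_j$ is right $Z$-linear, $G=GY$ gives $K=KY$ for every non-zero $Y\subset Z$. Choosing $Y\subset K$ homogeneous shows that $K_0\ne0$. Choosing $Y\subset Z_0$ shows that $K_0$ lies in every non-zero ideal of $Z_0$. But $Z_0$ has finite length and no nilpotent ideals, so it is a product of simple algebras. It is therefore simple and $K_0=Z_0$. Hence $K=Z$, and $Z=ZY$ for all $Y\neq0$, as claimed.

\emph{Step 3.} Consider the $Z$-submodule $\gr_1G\subset\bX\otimes Z$. Suppose that its projection to $X\otimes Z$ is non-zero. By Lemma~\ref{lem:simple}, the projection is surjective. So $G$ has a frame over $B$ and satisfies \eqref{eq:top}. Lift the corresponding morphism to $\tau\colon B_d\to F$. As $B_d$ is invertible, $\delta_d\tau=\id\otimes z$ for some $B$-coinvariant $z\colon\one\to F$. We have $z\equiv1$ modulo the nilpotent ideal $I$, so $z$ is invertible. Then $\tau z^{-1}$ satisfies \eqref{eq:top} and (i) holds.

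Suppose instead that $\gr_1G\subset X'\otimes Z$. The coproduct $B_n\to B_{n-1}\otimes X$ is injective for $n\geq1$, so the subcomodule $\gr G$ lies in $B'\otimes Z$. By Lemma~\ref{lem:simple}, $\gr_1G$ is $0$ or $X'\otimes Z$. Accordingly, $\gr G$ is $Z$ or $B'\otimes Z$. In both cases, $G$ is generated by $G^{(1)}$, on which $B$ coacts trivially. So $B$ coacts trivially on $G$.

\emph{Step 4.} In the remaining case, the coefficients of the positive components of the $B$-coaction on $F$ lie in $I$. They therefore generate a proper ideal of $F$ in $\cE$. Enlarge it to a maximal ideal $J$ in $\cE$. This is a $B$-subcomodule, and $A=F/J$ is a simple algebra in $\cE$ with trivial coaction. It is commutative, by \eqref{eq:braid}.

Transposing $a_1$ gives a morphism $J\to X^*\otimes A$. Because $a_1$ is a braided derivation, its image is a right $A$-submodule. If the image is zero, then $J$ is a Yetter-Drinfeld ideal, so $J=0$ and (iii) holds. Otherwise, the image is $X^*\otimes A$, by Lemma~\ref{lem:simple}. Consider the algebra homomorphism $F\to\Psi(A)=B^*\otimes A$ adjoint to $F\to A$. It is injective since $F$ is simple. We have just seen that it is surjective modulo the square of the nilpotent ideal generated by $X^*$. It is therefore an isomorphism, and $F$ contains $\Psi(\one)=\Pi'$.
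\end{proof}

In the next statement, $\gamma$ acts on the chirality that carries $B$.

\begin{corollary}\label{cor:tri}
We have $\gamma(\Pi)\cong\Pi'$. If $F$ is an extension and neither $F$ nor $\gamma(F)$ is cofree over $B$, then $B$ acts and coacts trivially on both.
\end{corollary}
\begin{proof}
The algebra $\Pi$ is simple because $\Pi^{\co}=\one$. As $\gamma$ dualises simple objects, $\gamma(\Pi)$ is isomorphic to $B^*$ as an object of $\cD$. It does not contain $X$, so it is not cofree. Its components of non-zero degree form an ideal in $\cD$, so (iii) fails too. It therefore contains $\Pi'$, which has the same length.

If $F$ contained $\Pi'$, then $\gamma(F)$ would contain $\Pi$ and be cofree. Under our hypothesis, both $F$ and $\gamma(F)$ therefore have trivial coaction. By Lemma~\ref{lem:triv}, both centralise $\Pi'$, hence also $\Pi$. By \eqref{eq:braid}, the monodromy of $\Pi$ with $F$ has $a_1$ as its component $X\otimes F\to\one\otimes F$. So $a_1=0$, and likewise for $\gamma(F)$.
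\end{proof}

\section{The Coulomb gas description}\label{sec:gas}

\subsection{Generators and relations}

Let $F$ be an extension with a frame $\xi\colon\bX\to F$ over $\bB$, and let $Z$ be its simple algebra of $\bB$-coinvariants. In the chiral case, finite type will mean finite length. Equation \eqref{eq:inner} becomes
\begin{equation}\label{eq:inner2}
a_1=m(\xi\otimes\id)-m(\id\otimes\xi)c_{\bX,F}.
\end{equation}
In the bulk case, it follows that a subobject of $Z$ in $\cD\boxtimes\one$ is killed by the action of $X_R$. It therefore lies in the left chiral algebra. The same holds with left and right exchanged.

The homomorphism $\mathrm T(\bX)\to F$ defined by $\xi$ sends primitive relations of $\bB$ into $Z$. The defining relations of $\bB$ are the objects $R$, one for each chirality, and $(\id-c)(X\otimes X')$. The last of these gives a morphism
\[
\lambda\colon X\otimes X'\longrightarrow Z.
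\]

\begin{proposition}\label{prop:pres}
Suppose that $v\ge4$ or that $F$ has finite type. Then $F$ is the quotient of the braided tensor product algebra $\mathrm T(\bX)\otimes Z$ by the relations $R=0$ and $(\id-c)|_{X\otimes X'}=\lambda$. Consequently:
\begin{enumerate}
\item If $\lambda=0$, then $F$ contains $\bB$, with its adjoint action and regular coaction.
\item If $(\tilde F,\tilde Z,\tilde\lambda)$ is another such triple, then every algebra homomorphism $g\colon Z\to\tilde Z$ with $g\lambda=\tilde\lambda$ extends to an embedding of extensions $F\to\tilde F$. This is an isomorphism if $g$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
For $v\ge4$, the map $R\to Z$ vanishes by Lemma~\ref{lem:ss}(iv). In general, a copy of $R$ in $Z$ would have non-zero powers in infinitely many degrees, all inside a chiral algebra. So the map also vanishes in finite type.

The stated quotient $P$ therefore maps to $F$. Filter $P$ by tensor degree. Then $\gr P$ is a quotient of $\bB\otimes Z$, and the composite $\bB\otimes Z\to\gr P\to\gr F=\bB\otimes Z$ is the identity. Hence $P\cong F$. The homomorphisms in (i) and (ii) now exist by this presentation. They preserve the coaction on generators, and they preserve the action by \eqref{eq:inner2}.
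\end{proof}

When $\lambda\neq0$, the condition $g\lambda=\tilde\lambda$ costs nothing. Indeed,
\[
\Hom(X_L\otimes X_R,\tilde Z)\cong\Hom_{\tilde Z}(X_R\otimes\tilde Z,X_L^*\otimes\tilde Z)
\]
has dimension at most one, by Lemma~\ref{lem:simple}. The characters of $\Gamma\times\Gamma$ act on $Z$ by automorphisms. They rescale $\lambda$ arbitrarily, because $(x,-x)$ has infinite order. We conclude the following.

\begin{corollary}\label{cor:unique}
If $\lambda$ and $\tilde\lambda$ are non-zero and $Z$ embeds in $\tilde Z$, then $F$ embeds in $\tilde F$. If $Z\cong\tilde Z$, then $F\cong\tilde F$.
\end{corollary}

\subsection{Chiral extensions}

\begin{theorem}\label{thm:chiral}
Let $A$ be an extension in $\cC$. Suppose that $v\ge4$ or that $A$ has finite length. Then either $A$ contains $\Pi$ or $\gamma(\Pi)$, or $A$ is a direct sum of $\sL$-type modules. In the latter case, $A$ has finite length if and only if it lies in $\cO$.
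\end{theorem}
\begin{proof}
If $A$ or $\gamma(A)$ is cofree, apply Proposition~\ref{prop:pres}(i) with $B'=\one$. Otherwise, apply Corollary~\ref{cor:tri}. The last claim holds because the degrees of an $\sL$-type extension form a group.
\end{proof}

\subsection{Bulk theories}

\begin{theorem}\label{thm:gas}
Let $F$ be a bulk theory. Suppose that $v\ge4$ or that $F$ has finite type. After conjugating one or both chiralities if necessary, $F$ is cofree over $B^L\otimes B^R$. It is therefore determined by the pair $(Z,\lambda)$.
\end{theorem}
\begin{proof}
We first note that neither $B^L$ nor $B^R$ can coact trivially on a bulk theory. Suppose that one does. By Lemma~\ref{lem:triv}, $F\otimes\Pi'$ is commutative, where $\Pi'$ belongs to that chirality. A simple quotient is an extension containing $F$ and $\Pi'$, so maximality gives $\Pi'\subset F$. For $v\ge3$, this is already a contradiction, because $\Pi'$ does not centralise $X$. For $v=2$, the statement needs a qualification, so we record the form that holds for every $v$ and that we shall use:
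\begin{equation}\label{eq:max}
\text{if one chirality coacts trivially on $F$, then $F$ contains the corresponding $\Pi'$.}
\end{equation}

If neither $F$ nor its left conjugate were cofree over $B^L$, then Corollary~\ref{cor:tri} and \eqref{eq:max} would put $\Pi$ inside the left conjugate, making it cofree. We may therefore assume that $F$ has a frame $\xi$ over $B^L$. By Lemma~\ref{lem:cofree}, its $B^L$-coinvariants form an extension $F_1$ in $\cD\boxtimes\cC^{\rev}$.

Suppose that neither $F_1$ nor its mirror is cofree over $B^R$. By Corollary~\ref{cor:tri}, $B^R$ then acts and coacts trivially on both. The two coactions on $F$ commute, so $\delta_1^R\xi$ maps $X_L$ into $X_R\otimes F_1$. If it were zero, then $B^R$ would coact trivially on generators of $F$, hence on $F$. By \eqref{eq:max}, $F_1$ would contain the right-moving $\Pi'$ and its mirror would be cofree. So $\delta_1^R\xi\ne0$, and $F_1$ contains $X_L\otimes X_R^*$.

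But $F_1$ centralises $X_R$, by Lemma~\ref{lem:triv}. Thus $X$ centralises itself, which forces $v=2$. The same argument applied to the mirror of $F$ shows that $F_1$ also contains $X_L\otimes X_R$. The product of these invertible subobjects is $X_L^{\otimes2}$. All its powers are non-zero and lie in the left chiral algebra, contradicting finite type.

Passing to the mirror if necessary, $F_1$ is therefore cofree over $B^R$. Then the top component $\delta^R_d\delta^L_d$ of the total coaction is a composite of two surjections, and \eqref{eq:top} shows that $F$ is cofree over $B^L\otimes B^R$.
\end{proof}

If $\lambda=0$, then each chiral algebra of $F$ contains a free field algebra, by Proposition~\ref{prop:pres}(i). So $F$ is a direct sum of irreducible free field modules and $L_0$ is diagonalisable. It remains to treat $\lambda\ne0$.

\section{Full centres}\label{sec:centre}

\subsection{Construction}

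Let $T\colon\cC\boxtimes\cC^{\rev}\to\cC$ be the tensor product functor. Its monoidal structure braids left-movers past right-movers using $\hat c$. It lifts to the Drinfeld centre of $\cC$, through the half-braiding
\[
h_{M\boxtimes M',N}=(\hat c_{M,N}\otimes\id)(\id\otimes\hat c_{N,M'}^{-1}).
\]
For an algebra $S$, a morphism $f\colon T(W)\to S$ is \emph{central} if $m(f\otimes\id)=m(\id\otimes f)h_{W,S}$. The central morphisms form a left exact functor of $W$, which is therefore represented by an ind-object. This is the \emph{full centre} of $S$ \cite{Da,RGW}. It is a commutative algebra, and algebra homomorphisms into it correspond to central algebra homomorphisms into $S$.

A simple algebra $S$ in $\cO$ has a full centre $F_S$, computed in $\cC$, and a full centre $Z_S$, computed in $\cD$. The latter depends only on the Morita class of $S$ in $\cD$ \cite{Da}.

\begin{proposition}\label{prop:FS}
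Let $S$ be a simple algebra in $\cO$. Then $F_S$ is an extension of finite type. It is cofree over $B^L\otimes B^R$, with coinvariants $Z_S$ and $\lambda\ne0$. Moreover, $L_0$ is not diagonalisable on $F_S$.
\end{proposition}
\begin{proof}
\emph{$Z_S$ is simple.} As $S$ is separable, its bimodules in $\cD$ form a semisimple rigid category with simple unit. The functor $W\mapsto T(W)\otimes S$ into this category is monoidal, and central morphisms are bimodule maps $T(W)\otimes S\to S$. In particular, $Z_S$ has finite multiplicities. A non-zero such map $f$ has a section, whose transpose is a central morphism $f'$ on $W^*$. The product $ff'$ restricts to the unit on $\one\to W\otimes W^*$. So every non-zero ideal of $Z_S$ contains the unit.

\emph{The coinvariants are $Z_S$.} Let $\Delta$ and $\Delta'$ be the left adjoints of taking coinvariants in $\cC$ and $\cC^{\rev}$. They produce free modules for the respective actions. By \S\ref{sec:L}, this means that $B$-comodule maps $\Delta'(Y')\to N$ correspond to morphisms $Y'\to N$ in $\cD$. Writing $\Hom^B$ for comodule maps, rigidity gives
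\begin{equation}\label{eq:verma}
\Hom_{\cC}(\Delta(Y)\otimes\Delta'(Y'),N)\cong\Hom^B(Y\otimes\Delta'(Y'),N)\cong\Hom_{\cD}(Y\otimes Y',N),
\end{equation}
by restriction. Since $S$ has trivial action and coaction, $\hat c=c$ whenever one argument is $S$. Taking $N=S$ and $N=S\otimes S^*$ in \eqref{eq:verma}, we see that central morphisms correspond to central morphisms. Hence $F_S^{\co}\cong Z_S$. The multiplications agree because $\hat c=c$ when the first argument is coinvariant.

A non-zero ideal of $F_S$ has non-zero coinvariants, so $F_S$ is simple. It has finite multiplicities because $\gr F_S\subset\bB\otimes Z_S$. Its chiral algebras embed in $S$, by the universal property, so it has finite type.

\emph{$F_S$ is cofree.} For $\alpha$ in the identity component of $\Gamma$, the object $[\alpha]$ centralises $S$, so $[\alpha]\boxtimes[-\alpha]\subset Z_S$. Choose $\alpha$ with $\bb(\alpha,x)\ne1$. By \eqref{eq:yd}, $\gr_1F_S$ then meets both $X_L\otimes Z_S$ and $X_R\otimes Z_S$. It contains both, by Lemma~\ref{lem:simple}, so $F_S$ is cofree. If $\lambda$ were zero, then $\Pi$ would embed in $S$. This is impossible as $S$ has trivial coaction.

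\emph{$F_S$ is logarithmic.} Let $P$ be the projective cover of $\one$. By separability, the functor $M\mapsto\Hom(M\boxtimes P,F_S)$ is a direct summand of the exact functor $M\mapsto\Hom(M\otimes P,S)$. So the left-moving multiplicity space of $P$ in $F_S$ is injective. It contains $\one$, hence also the injective hull of $\one$, on which $L_0$ has Jordan blocks.
\end{proof}

\subsection{Exhaustion}

\begin{proposition}\label{prop:exh}
Let $F$ be a bulk theory of finite type that is cofree over $B^L\otimes B^R$, with $\lambda\ne0$. Then $F\cong F_S$ for some simple algebra $S$ in $\cO$.
\end{proposition}
\begin{proof}
Let $Z=F^{\co}$ and let $H_1\subset H\subset\Gamma\times\Gamma$ be as in Lemma~\ref{lem:ss}. By Corollary~\ref{cor:unique}, Proposition~\ref{prop:FS} and maximality, it suffices to find a central algebra homomorphism $T(Z)\to S$.

\emph{Step 1: the sums $\alpha+\beta$, for $(\alpha,\beta)\in H$, form a finite group.} It is enough to prove this for $H_1$. Call an element of $\Gamma$ rational if its real coordinate is. The rational elements form a group of rank one. If $\epsilon$ is rational of infinite order and $\bb(\epsilon,\beta)$ is a root of unity, then $\beta$ is rational.

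Since $\lambda\ne0$, we have $(nx,-nx)\in H_1$ for some $n>0$. Let $(\alpha,\beta)\in H_1$ and put $\epsilon=\alpha+\beta$. Commutativity of $Z$ gives
\[
\bb(nx,\epsilon)=1\qquad\text{and}\qquad\qq(\alpha)=\qq(\beta).
\]
The first equation makes $\epsilon$ rational. The second says that $\bb(\epsilon,\beta)=\qq(\epsilon)$. If $\epsilon$ had infinite order, then $\beta$ would be rational, so $j\beta\in\ZZ nx$ for some $j>0$. Then $(j\epsilon,0)\in H_1$, and its multiples would make the left chiral algebra infinite. So $\epsilon$ has finite order. Only finitely many such $\epsilon$ satisfy $\bb(nx,\epsilon)=1$.

It follows that $H_2=\{(\alpha,-\alpha)\in H_1\}$ has finite index in $H$.

\emph{Step 2: a canonical algebra inside $Z$.} Consider the tensor subcategory of $\cD$ generated by $X$ and the $[\alpha]$ with $(\alpha,-\alpha)\in H_2$. Let $L=\bigoplus_YY\boxtimes Y^*$ be its canonical algebra, the sum being over its simple objects. This algebra is simple and commutative, and the evaluations define an algebra homomorphism $\varepsilon\colon T(L)\to\one$. We claim that $L$ embeds in $Z$.

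Let $L^+\subset L$ be generated by $X\boxtimes X^*$. The braid group generates $\End(X^{\otimes n})$. Its coinvariants in $(X\boxtimes X^*)^{\otimes n}$ therefore consist of one copy of $Y\boxtimes Y^*$ for each simple $Y\subset X^{\otimes n}$. So $L^+$ is the free commutative algebra on $X\boxtimes X^*$, and $\lambda$ extends to a homomorphism $L^+\to Z$. This does not kill $[2x]\boxtimes[-2x]$, because $X\boxtimes X^*$ is nilpotent modulo that object. It follows that it kills no $[h]\subset L^+$, and that all such $h$ lie in $H_2$.

Now $L$ is the tensor product of $L^+$ and the group algebra $\bigoplus_{h\in H_2}[h]$ over their intersection. The algebra $Z$ also contains this group algebra, since symmetric $2$-cocycles with values in $\CC^\times$ are trivial. Characters extend from subgroups to $H_2$, so we may rescale its embedding to agree with $L^+\to Z$ on the intersection. This proves the claim.

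\emph{Step 3: the algebra $S$.} Since $T(Z)$ is commutative with respect to $h$, the left ideal $T(Z)\ker\varepsilon$ is two-sided. The quotient is non-zero, because $L$ is a direct summand of $Z$ as an $L$-module, by Lemma~\ref{lem:ss}(ii). It has finite length, because $H_2$ has finite index in $H$. Let $S$ be a simple quotient of it.

The surjection $T(Z)\to S$ is central, by naturality of $h$. On $X\boxtimes X^*$, it is the evaluation followed by the unit of $S$. Centrality of this morphism says precisely that $S$ centralises $X$. By Step 1, the degrees of $S$ have finite order. Hence $S$ lies in $\cO$.
\end{proof}

\section{The ADE lists}\label{sec:ade}

The category $\cO_{\aff}$ is a Temperley-Lieb category with $\dim\sL_{r,0}=\sin(\pi r/t)/\sin(\pi/t)$. For odd $v$, it is modular and Galois conjugate to the category of the unitary model $\mathsf A_1(u,1)$, see \cite{CHY}. We recall the classification of its indecomposable module categories, equivalently of its simple algebras up to Morita equivalence \cite{Os,EO}. There is exactly one for each ADE diagram $Q$ of Coxeter number $u$, and its autoequivalences correspond bijectively to the automorphisms of $Q$. The only other possibility is a tadpole, for odd $u$. This corresponds to an algebra structure on $\one\oplus J$, where $J=\sL_{u-1,0}$. The twist, dimension and self-braiding of $J$ are
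\begin{equation}\label{eq:J}
\theta_J=\ii^{v(u-2)},\qquad\dim J=(-1)^{v+1},\qquad c_{J,J}=\theta_J\dim J.
\end{equation}

\subsection{The $\mathfrak{sl}(2)$ models}

The tadpole does not give a bulk theory. If $u$ and $v$ are odd, then $c_{J,J}=\pm\ii$ and the algebra $S=\one\oplus J$ does not exist. If $v$ is even, then $\theta_J=-c_{J,J}=\pm1$. When $c_{J,J}=1$, the object $J\boxtimes\one$ lies in $F_S$ and has twist $-1$. When $c_{J,J}=-1$, put $Y=\sigma(\sL_{1,0})$, which has monodromy $-1$ with $J$. Then $Y\boxtimes(Y^*\otimes J)$ lies in $F_S$ and has twist $-1$.

This leaves one candidate for each $Q$. We take $S$ to be the internal endomorphism algebra of a vertex. Since $Q$ is bipartite, $S$ involves only odd $r$. For odd $u$, we take $S=\one$.

\subsection{The $N=2$ models}

Let $S$ be a simple algebra in $\cO_{N=2}$. Up to Morita equivalence, $\Hom(\one,S)=\CC$. Then $S$ is strongly graded by a subgroup of $\ZZ_4$. Its neutral component $S_0$ involves only odd $r$, by \eqref{eq:O}, so it defines a bipartite graph $Q$. This is an ADE diagram. Each other component is an invertible $S_0$-bimodule and so defines an automorphism of $Q$.

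The inclusion $\cO_{N=2}\subset\cD$ extends to a braided functor $\cO_{\aff}\boxtimes\Vect_{\ZZ_4}\to\cD$, given by $\sL_{r,0}\boxtimes[i]\mapsto\phi_{r,1}\boxtimes[i,0]$. By Corollary~\ref{cor:unique}, we may therefore work up to Morita equivalence in $\cO_{\aff}\boxtimes\Vect_{\ZZ_4}$.

Suppose that the grading group is $\ZZ_4$. The component with $i=1$ involves only even $r$, so its automorphism exchanges the two colours of $Q$. This forces $Q=A_{u-1}$ with $u$ odd. Then $S$ is Morita equivalent to the sum of the four powers of $J\boxtimes[1]$. By \eqref{eq:J}, the self-braiding of this object is a primitive eighth root of unity. Its powers therefore have non-trivial associator and form no such algebra.

If the grading group is trivial, we obtain the label $(Q,\varnothing)$. If it is $\{0,2\}$, we obtain a colour-preserving automorphism $\omega$ with $\omega^2=\id$, that is, the identity or a flip. Conversely, each such $\omega$ fixes a vertex, so its obstruction in $H^3(\ZZ_2,\CC^\times)$ vanishes. It thus defines an algebra in $\cO_{N=2}$, which is unique because $H^2(\ZZ_2,\CC^\times)=0$. This leaves one candidate for each pair $(Q,\omega)$ of Theorem~\ref{thm:main}. For odd $u$, we take them to be $\one$ and $\one\oplus[2]$.

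\subsection{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:gas} and Propositions~\ref{prop:FS} and~\ref{prop:exh} prove (i). They also show that each logarithmic bulk theory of finite type is, up to conjugations, $F_S$ for one of our candidates. We must check that the candidates give distinct bulk theories.

\emph{The twist is trivial.} Each candidate has $\Hom(\one,S)=\CC$. Its dimension is non-zero, being $1$ or $2$ for odd $u$ and Galois conjugate to a positive number for even $u$. So $S$ is a symmetric Frobenius algebra \cite{FRS}, with form $\langle-,-\rangle$. We now use the standard argument for centres of such algebras. Given a central $f\colon T(W)\to S$, move it to the second argument of the form using centrality, and back using symmetry. This inserts one curl in the strand $W$, so $\langle f\theta_W,-\rangle=\langle f,-\rangle$. Hence $f\theta_W=f$, and $F_S$ has trivial twist.

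\emph{$F_S$ is Lagrangian.} In each case, there is a braided factorisation $\cD=\cD_0\boxtimes\cD_1$, where $\cD_0$ is a modular category containing $S$. For odd $u$, take $\cD_0=\Vect$ for $\Auv$ and $\cD_0=\Vect_{\ZZ_4}$ for $\Muv$. For even $u$, the denominator $v$ is odd and we take
\begin{equation}\label{eq:factor}
\begin{aligned}
\cD_0&=\cO_{\aff}, & \cD_1&=\langle\phi_{1,s}\boxtimes[\ell,\mu]:s+\ell\text{ odd}\rangle && \text{for }\Auv,\\
\cD_0&=\cO_{\aff}\boxtimes\Vect_{\ZZ_4}, & \cD_1&=\langle\phi_{1,s}\boxtimes[0,p]:s\text{ odd}\rangle && \text{for }\Muv.
\end{aligned}
\end{equation}
Then $Z_S=Z^0_S\boxtimes L_1$, where $Z_S^0$ is the full centre in $\cD_0$ and $L_1$ is the canonical algebra of $\cD_1$. The first factor is Lagrangian \cite{DMNO}. So is the second: its simple modules are induced from the $Y\boxtimes\one$, and they are local only when $Y$ centralises $\cD_1$. Hence $Z_S$ is Lagrangian.

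Let $M$ be a local $F_S$-module. The square-zero extension $F_S\oplus M$ is commutative and has a frame. So $M$ is generated by $M^{\co}$, which is a local $Z_S$-module. It is therefore generated by coinvariant morphisms $\one\to M$. These are Yetter-Drinfeld morphisms, by \eqref{eq:inner2}, so $M$ is a direct sum of copies of $F_S$. In particular, $F_S$ is maximal and is a bulk theory.

\emph{The theories are distinct.} The algebra $F_S$ determines $Z_S$, hence $Z^0_S$. This determines the module category of $S$ over $\cD_0$ \cite{KR,DMNO}, hence the label. Conjugating both chiralities gives $F_{\gamma(S)}$, and $\gamma(S)$ has the same label as $S$. Finally, the left and right degrees in $F_S$ always have rational sum, while the left degree takes irrational values. So the mirror of $F_S$ is not of the form $F_{S'}$. This completes the proof. \qed

\subsection{Partition functions}

For irrational $\mu$, the restriction of $\phi_{r,s}\boxtimes[\ell,\mu]$ is the irreducible module $\sigma^{\ell+1}(\sE_{\mu-(\ell+1)k,\Delta_{r,s}})$ \cite{Ad}. Since $\gr F_S=\bB\otimes Z_S$, the part of $F_S$ with irrational weights can be read off from $Z_S=Z_S^0\boxtimes L_1$. For $\Auv$ with $u$ odd, it is diagonal. For even $u$, \eqref{eq:factor} gives
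\begin{equation}\label{eq:pf}
\bigoplus_{\ell\in\ZZ}\ \bigoplus_{\mu}\ \bigoplus_{s\equiv\ell\bmod2}\ \bigoplus_{r,r'}\mathcal Z^Q_{r,r'}\,
\sigma^\ell(\sE_{\mu,\Delta_{r,s}})\boxtimes\sigma^\ell(\sE_{\mu,\Delta_{r',s}})^*.
\end{equation}
Here $\mathcal Z^Q$ is the matrix of \cite{CIZ}, which vanishes unless $r\equiv r'\bmod2$. For $\Muv$ with $u$ even, we similarly obtain
\[
\bigoplus_{p}\ \bigoplus_{s\text{ odd}}\ \bigoplus_{r,r',i,i'}\mathcal Z^{Q,\omega}_{(r,i),(r',i')}\,
{}^{[i+2]}\sC^{\sE}_{p;r,s}\boxtimes\bigl({}^{[i'+2]}\sC^{\sE}_{p;r',s}\bigr)^*,
\]
where $\mathcal Z^{Q,\omega}$ is the multiplicity matrix of $Z_S^0$. It equals $\mathcal Z^Q_{r,r'}\delta_{i,i'}$ for $\omega=\varnothing$ and $\mathcal Z^Q_{r,r'}\delta_{i,-i'}$ for $\omega=\id$. These are the two non-chiral GSO projections.

In the standard module formalism \cite{CR2}, the sum over $\mu$ becomes an integral, to which the rational weights do not contribute. The partition function of \eqref{eq:pf} is then the Virasoro invariant of type $(Q,A_{v-1})$ times the diagonal free boson invariant. The Virasoro invariants whose second diagram has type D or E never appear.

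\end{document}
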